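\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Global attractors without growth restrictions]{Global attractors for strongly damped wave equations with sign-changing displacement dependent damping and no growth restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 3-D equation $w_{tt}-\Delta w_t+\sigma(w)w_t-\Delta w+f(w)=g$ is studied for continuous $\sigma$ and locally Lipschitz $f$. It is assumed only that the lower limits of $\sigma(s)$ and $f(s)/s$ at infinity exceed $-\lambda_1$. It is proved that there is a finite-dimensional global attractor in $(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega)$, and that every weak solution satisfies the energy equality and tends to this attractor in $H_0^1(\Omega)\times L_2(\Omega)$. The convergence is uniform under a mild structural condition on $f$, which is shown not to be removable.
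\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{align}
&w_{tt}-\Delta w_t+\sigma(w)w_t-\Delta w+f(w)=g(x)&&\text{in }(0,\infty)\times\Omega,\label{eq}\\
&w=0&&\text{on }(0,\infty)\times\partial\Omega,\\
&w(0,\cdot)=w_0,\qquad w_t(0,\cdot)=w_1&&\text{in }\Omega,\label{ic}
\end{align}
in a smooth bounded domain $\Omega\subset\R^3$, with $g\in L_2(\Omega)$. Equation \eqref{eq} arises from reaction-diffusion equations with memory (see \cite{Kh}) and from the FitzHugh--Nagumo system (see \cite{KZ2}). In both models $\sigma$ may change sign. We write
\[
\HH=H_0^1(\Omega)\times L_2(\Omega),\qquad \HH_1=(H^2(\Omega)\cap H_0^1(\Omega))\times H_0^1(\Omega),
\]
and denote by $\lambda_1\le\lambda_2\le\dots$ the Dirichlet eigenvalues of $-\Delta$.

For $\sigma\equiv0$ and a source term of order five, the global attractor in $\HH$ was constructed in \cite{CC} and \cite{PS}, and its regularity was established in \cite{PZ} and \cite{CP}. Kalantarov and Zelik \cite{KZ1} extended this theory to $f'(s)\sim|s|^q$ with arbitrary $q$.

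When both nonlinear terms are present, Khanmamedov \cite{Kh} proved that \eqref{eq}--\eqref{ic} has a global attractor in $\HH$ and that the same set is the global attractor in $\HH_1$. He assumed that $\sigma\in C(\R)$, $\liminf_{|s|\to\infty}f(s)/s>-\lambda_1$ and
\begin{equation}\label{old}
|f(s)-f(t)|\le c(1+s^4+t^4)|s-t|,\qquad 0\le\sigma(s)\le c(1+s^4).
\end{equation}
Later Kalantarov and Zelik \cite{KZ2} obtained a global attractor in $\HH_1$ for $f,\sigma\in C^1(\R)$ with
\[
a|s|^p-c\le\sigma(s)\le c(1+|s|^p),\qquad a|s|^q-c\le f'(s)\le c(1+|s|^q),
\]
where $p,q\ge0$ and $p+q>0$. Their result concerns strong solutions. They left open whether weak solutions stay bounded when $\sigma$ changes sign. For the equation without the term $-\Delta w_t$ we refer to \cite{PZ2} and \cite{LMZ}.

The arguments of \cite{Kh} and \cite{KZ2} rest on polynomial bounds for $f'$ and $\sigma$, and those of \cite{Kh} also need a Lyapunov function. Here we drop all growth conditions, the lower bound on $f'$ and the sign condition on $\sigma$. We show that the global attractor in $\HH_1$ still exists, that it has finite fractal dimension, and that it attracts all weak solutions (Theorem \ref{main}). We also show that the hypotheses under which this attraction is uniform cannot be omitted (Theorem \ref{sharp}).

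The proof is based on a pointwise inequality for the Newtonian potential of the energy density, combined with the domination principle. This use of potentials is modelled on the theory of filtration equations \cite{P1} and of reaction-diffusion systems with control of mass \cite{P2}. The auxiliary unknowns $w_t+w$ and $w_t-\Delta w+\int_0^w\sigma(s)ds$ were used before in \cite{Kh2} and \cite{KZ2}, respectively.

\section{Well-posedness and the statement of the main results}

The following conditions are assumed throughout the paper:
\begin{align}
&\bullet\ f\text{ is locally Lipschitz on }\R,\qquad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1,\label{Hf}\\
&\bullet\ \sigma\in C(\R),\qquad \liminf_{|s|\to\infty}\sigma(s)>-\lambda_1.\label{Hs}
\end{align}
We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, $\la u,v\ra=\int_\Omega uv\,dx$, $a^\pm=\max\{\pm a,0\}$, and $A=-\Delta$ with the Dirichlet condition. The constants $c,c_i$ depend only on $\Omega,f,\sigma,g$. Put
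\[
F(s)=\int_0^sf(r)dr,\qquad \Sigma(s)=\int_0^s\sigma(r)dr,\qquad \hS(s)=\int_0^sr\sigma(r)dr .
\]
Fix $\lambda\in(0,\lambda_1)$ and $s_0>0$ such that $f(s)/s\ge-\lambda$ and $\sigma(s)\ge-\lambda$ for $|s|\ge s_0$. Then
\begin{equation}\label{below}
\sigma(s),\quad sf(s)+\lambda s^2,\quad F(s)+\tfrac\lambda2s^2,\quad \hS(s)+\tfrac\lambda2s^2\quad\text{are bounded below.}
\end{equation}
Choose $c_0$ so that $G(s):=F(s)+\hS(s)+\lambda s^2+c_0\ge0$. Separating large and small values of the argument, we see that for every $\ep>0$
\begin{equation}\label{small}
|f(s)|\le\ep|sf(s)|+C_\ep,\qquad |\Sigma(s)|\le\ep(G(s)+s^2)+C_\ep .
\end{equation}
Define
\[
I(w_0,w_1)=\|\nabla w_0\|^2+\|w_1\|^2+\|G(w_0)\|_1,\qquad X=\{\varphi\in\HH:I(\varphi)<\infty\}.
\]
Thus $X$ consists of the data in $\HH$ with $F(w_0),\hS(w_0)\in L_1(\Omega)$. A set on which $I$ is bounded will be called \emph{$I$-bounded}. Bounded subsets of $\HH_1$ are $I$-bounded, since $H^2(\Omega)\subset C(\overline\Omega)$.

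\begin{definition}
A function $w$ is a \emph{weak solution} on an interval if the following holds on every compact subinterval $[a,b]$. We have $w\in W^{1,2}(a,b;H_0^1(\Omega))$, $w_t$ is weakly continuous in $L_2(\Omega)$, $f(w)\in L_1((a,b)\times\Omega)$, $\Sigma(w(t))\in L_1(\Omega)$ for all $t$, and
\begin{equation}\label{weak}
\la w_t+\Sigma(w),\eta\ra\Big|_a^b+\int_a^b\big(\la\nabla(w_t+w),\nabla\eta\ra+\la f(w)-g,\eta\ra\big)dt=0
\end{equation}
for all $\eta\in H_0^1(\Omega)\cap L_\infty(\Omega)$. A weak solution of \eqref{eq}--\eqref{ic} is a weak solution on $[0,\infty)$ with $(w(0),w_t(0))=(w_0,w_1)\in X$.
\end{definition}

Along a weak solution we use the notation $z=w_t+w$, $I(t)=I(w(t),w_t(t))$ and
\begin{gather*}
E=\tfrac12\|w_t\|^2+\tfrac12\|\nabla w\|^2+\la F(w),1\ra-\la g,w\ra,\\
M=\la w,w_t\ra+\tfrac12\|\nabla w\|^2+\la\hS(w),1\ra,\qquad h=1+\|\nabla w\|^2+\|\nabla w_t\|^2,
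\end{gather*}
with $h(t)=\infty$ if $w_t(t)\notin H_0^1(\Omega)$. Let us first show that the natural multipliers are admissible for every weak solution.

\begin{lemma}\label{Lid}
Let $w$ be a weak solution on $[0,T_*)$ with $I(0)<\infty$. Then $(w,w_t)\in C([0,T_*);\HH)$, $I(t)<\infty$ for all $t$, and $\sigma(w)w_t^2,\ f(w)w\in L_1((0,T)\times\Omega)$ for $T<T_*$. Moreover,
\begin{gather}
\frac{dE}{dt}+\|\nabla w_t\|^2+\la\sigma(w),w_t^2\ra=0,\label{idE}\\
\frac{dM}{dt}+\|\nabla w\|^2+\la f(w),w\ra=\|w_t\|^2+\la g,w\ra,\label{idM}
\end{gather}
and, for $\varphi\in C^1(\overline\Omega)$ and $\theta\in C^2(\R)$ with $\theta'(0)=0$ and bounded $\theta',\theta''$,
\begin{multline}\label{idloc}
\frac d{dt}\la\varphi,\tfrac12z^2+F(w)+\hS(w)\ra+\la\nabla z,\nabla(\varphi z)\ra\\
+\la\varphi,\sigma(w)w_t^2+f(w)w\ra=\la g+w_t,\varphi z\ra,
\end{multline}
\begin{equation}\label{idth}
\frac d{dt}\la\varphi,\theta(w_t)\ra+\la\nabla z,\nabla(\varphi\theta'(w_t))\ra=\la g-f(w)-\sigma(w)w_t,\varphi\theta'(w_t)\ra .
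\end{equation}
All the differentiated functions are absolutely continuous on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $T<T'<T_*$ and put
\[
W(x)=\Big(\int_0^{T'}(w^2+w_t^2)(t,x)\,dt\Big)^{1/2},\qquad \zeta_k=\min\{1,(2-W/k)^+\}.
\]
As the norm of an $H^1$ function with values in a Hilbert space, $W$ belongs to $H^1(\Omega)$. The functions $\zeta_k$ increase to $1$ and vanish outside $\Omega_k=\{W<2k\}$. By the one-dimensional embedding theorem, $|w(t,x)|\le C_{T'}W(x)$, so $w$ is bounded on $(0,T')\times\Omega_k$.

Let $\kappa\in\{0,1\}$, $v=w_t+\kappa w$ and
\[
r=g+\kappa w_t-f(w)-\sigma(w)w_t\in L_2((0,T')\times\Omega_k).
\]
For $\ep<T'-T$ write $v^\ep(t)=\ep^{-1}\int_t^{t+\ep}v\,d\tau$, and similarly for $z$ and $r$. If $\eta\in H_0^1(\Omega)\cap L_\infty(\Omega)$ vanishes outside $\Omega_k$, then \eqref{weak} gives
\begin{equation}\label{stek}
\la v_t^\ep,\eta\ra+\la\nabla z^\ep,\nabla\eta\ra=\la r^\ep,\eta\ra .
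\end{equation}
The function $v^\ep(t)\in H_0^1(\Omega)$ is bounded on $\Omega_k$, and $\int_0^T|v^\ep|^2dt\le2W^2$. Hence
\begin{equation}\label{cut}
\int_0^T\|v^\ep\nabla\zeta_k\|^2dt\le8\int_{\{k<W<2k\}}|\nabla W|^2dx,
\end{equation}
and the same holds for $v$. In particular, for fixed $k$ the family $\zeta_kv^\ep$ is bounded in $L_2(0,T;H_0^1(\Omega))$.

Test the difference of the equations \eqref{stek} for $\ep$ and $\delta$ by $\zeta_k(v^\ep-v^\delta)$. It follows that $\frac d{dt}\la\zeta_k,(v^\ep-v^\delta)^2\ra\to0$ in $L_1(0,T)$ as $\ep,\delta\to0$. Since $v^\ep\to v$ in $L_2((0,T)\times\Omega)$ and $v$ is weakly continuous, we get $\sqrt{\zeta_k}\,v^\ep\to\sqrt{\zeta_k}\,v$ in $C([0,T];L_2(\Omega))$.

Now let $\theta\in C^2(\R)$ have $\theta'(0)=0$ and bounded $\theta''$. Test \eqref{stek} by $\zeta_k\varphi\theta'(v^\ep)$. These functions converge weakly in $L_2(0,T;H_0^1(\Omega))$, while $z^\ep$ converges strongly there. Thus, for $0\le s\le t\le T$,
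\begin{equation}\label{idcut}
\la\zeta_k\varphi,\theta(v)\ra\Big|_s^t+\int_s^t\la\nabla z,\nabla(\zeta_k\varphi\theta'(v))\ra d\tau=\int_s^t\la r,\zeta_k\varphi\theta'(v)\ra d\tau .
\end{equation}
By \eqref{cut}, the term containing $\nabla\zeta_k$ tends to zero as $k\to\infty$.

Take $\theta(v)=v^2/2$, and note that $f(w)w_t=\partial_tF(w)$ and $\sigma(w)ww_t=\partial_t\hS(w)$ on $\Omega_k$. For $\kappa=1$, $\varphi=1$, $s=0$ we find that
\[
\la\zeta_k,F(w(t))+\hS(w(t))\ra+\int_0^t\la\zeta_k,\sigma(w)w_t^2+f(w)w\ra d\tau
\]
is bounded in $k$. By \eqref{below} and monotone convergence, each of the four integrands is integrable. So Lebesgue's theorem allows us to let $k\to\infty$ in \eqref{idcut}, which gives \eqref{idE}, \eqref{idloc} and \eqref{idth}. Subtracting \eqref{idE} from \eqref{idloc} with $\varphi=1$, we get \eqref{idM}.

Finally, $\frac12\|w_t\|^2$ and $\la F(w),1\ra$ are lower semicontinuous in $t$, and their sum is continuous by \eqref{idE}. Hence both are continuous, and $w_t\in C([0,T];L_2(\Omega))$.
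\end{proof}

The next lemma replaces the missing Lyapunov function.

\begin{lemma}\label{Len}
For every $w$ as in Lemma \ref{Lid} there is a locally absolutely continuous function $\EE(t)$ such that
\begin{equation}\label{diss}
I\le\EE\le c(1+I),\qquad \frac{d\EE}{dt}+h+\|f(w)w\|_1\le c_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\sigma_0=(\sigma+\lambda)^-$ has compact support, and $\sigma=(\sigma+\lambda)^+-\lambda-\sigma_0$. Put
\[
D=\|\nabla w\|^2+\|\nabla w_t\|^2+\|\sigma(w)w_t^2\|_1+\|f(w)w\|_1 .
\]
Since $\lambda<\lambda_1$, it follows from \eqref{below}, \eqref{idE} and \eqref{idM} that, for some small $\nu,\alpha>0$,
\begin{equation}\label{EM}
\begin{gathered}
2\alpha I-c\le E+\nu M\le c(1+I),\\
\frac d{dt}(E+\nu M)+2\alpha D\le\la\sigma_0(w),w_t^2\ra+c .
\end{gathered}
\end{equation}
We cancel the term with $\sigma_0$ by a corrector. Let $\Pi_n$ be the orthoprojector onto the span of the first $n$ eigenfunctions $e_j$ of $A$, and put
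\[
\psi=\Pi_n\int_0^w\sigma_0(s)ds,\qquad \theta(s)=s-k\arctan\frac sk,\qquad J=\la\psi,\theta(w_t)\ra .
\]
The primitive of $\sigma_0$ is bounded, so $\|\psi\|\le c$ and $\|\psi\|_{C^1(\overline\Omega)}\le C_n$. Also
\[
|\theta(s)|\le|s|,\quad |\theta(s)-s|\le2k,\quad 0\le\theta'(s)\le\min\{1,|s|/k\},\quad |\theta''(s)|\le1/k .
\]
Hence $|J|\le\alpha I+c$ and $\|\Pi_n\theta(w_t)-w_t\|\le ck+\lambda_{n+1}^{-1/2}\|\nabla w_t\|$. By \eqref{idth} with $\varphi=e_j$, $j\le n$,
\[
\frac{dJ}{dt}=\la\sigma_0(w)w_t,\Pi_n\theta(w_t)\ra-\la\nabla z,\nabla(\psi\theta'(w_t))\ra+\la g-f(w)-\sigma(w)w_t,\psi\theta'(w_t)\ra .
\]
Consequently,
\[
\Big|\frac{dJ}{dt}-\la\sigma_0(w),w_t^2\ra\Big|\le\Big(c\lambda_{n+1}^{-1/2}+\frac{C_n}k\Big)D+C_{n,k}\big(1+D^{1/2}+\|f(w)\|_1\big).
\]
Choose first $n$ and then $k$ large. By \eqref{small} and Young's inequality, the right hand side is at most $\alpha D+c$. In view of \eqref{EM}, we can take $\EE=\alpha^{-1}(E+\nu M-J)+c$.
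\end{proof}

By a \emph{measure} we mean a finite nonnegative Borel measure $\mu$ on $\overline\Omega$. Its mass is denoted by $|\mu|$ and its Newtonian potential by
\[
N\mu(x)=\frac1{4\pi}\int\frac{d\mu(x')}{|x-x'|},\qquad x\in\R^3 .
\]
The same notation is used for integrable functions on $\Omega$. By Hardy's inequality,
\begin{equation}\label{hardy}
N|uv|\le c\|u\|\,\|\nabla v\|,\qquad u\in L_2(\Omega),\ v\in H_0^1(\Omega).
\end{equation}
A \emph{weight} is a function $\omega=1/Q$, where $Q$ is superharmonic in $\R^3$ and $1\le Q\le2$. Only $\omega=1$ is needed before Section 4. Put
\[
\Psi_\omega(t)=N\big(\omega G(w(t))\big)+\omega|w(t)| .
\]
Unless stated otherwise, inequalities between functions hold a.e. in $\Omega$.

\begin{lemma}\label{Lpt}
For $w$ as in Lemma \ref{Lid}, every weight $\omega$ and $0\le s\le t<T_*$,
\begin{equation}\label{key}
\Psi_\omega(t)\le N\big(\omega G(w(s))\big)+e^{s-t}\omega|w(s)|+c_2\Big(h(s)+\int_s^th\,d\tau\Big).
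\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\ge0$, \eqref{below} and \eqref{idloc} give
\[
\frac d{dt}\la\varphi,\tfrac12z^2+G(w)\ra+\la\nabla z,\nabla(\varphi z)\ra\le\la\varphi,|gz|+c(1+w^2+w_t^2)\ra .
\]
Assume first that $Q$ is smooth. Take $0\le\rho\in C_0^\infty(\Omega)$, $p=N\rho$, $\varphi=\omega p$ and $u=\omega z$. Integration by parts yields
\begin{align*}
\la\nabla z,\nabla(\varphi z)\ra&=\la\nabla(Qu),\nabla(pu)\ra\\
&=\la Qp,|\nabla u|^2\ra-\tfrac12\la Q\Delta p+p\Delta Q,u^2\ra\ge\tfrac12\la\rho,\omega z^2\ra .
\end{align*}
Integrating over $(s,t)$ and using \eqref{hardy} and the symmetry of $N$, we obtain
\[
\Big\la\rho,\ N\big(\omega G(w(t))\big)-N\big(\omega G(w(s))\big)+\frac12\int_s^t\omega z^2d\tau\Big\ra\le c\Big(h(s)+\int_s^th\,d\tau\Big)\|\rho\|_1 .
\]
By mollifying $Q$, this extends to every weight. Since $\rho$ is arbitrary, the corresponding pointwise inequality holds. Furthermore, $w_t+w=z$ and $|z|\le1+z^2/2$ imply
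\[
\omega|w(t)|\le e^{s-t}\omega|w(s)|+1+\frac12\int_s^t\omega z^2d\tau .
\]
Adding the two inequalities and recalling that $h\ge1$, we get \eqref{key}.
\end{proof}

\begin{lemma}\label{Lcomp}
Every sequence of weak solutions of \eqref{eq}--\eqref{ic} with $I$-bounded data has a subsequence $w^n$ which converges to a weak solution $w$ in the following sense. For every $T$, $w^n\to w$ weakly in $W^{1,2}(0,T;H_0^1(\Omega))$ and strongly in $W^{1,2}(0,T;L_2(\Omega))$. For every $t\ge0$, $(w^n(t),w_t^n(t))\to(w(t),w_t(t))$ weakly in $\HH$, and $I(t)\le\liminf I(w^n(t),w^n_t(t))$.
\end{lemma}

\begin{proof}
By \eqref{diss}, a subsequence converges weakly in $W^{1,2}(0,T;H_0^1(\Omega))$ and strongly in $C([0,T];L_2(\Omega))$ for every $T$. By \eqref{small}, \eqref{diss} and Vitali's theorem, $f(w^n)\to f(w)$ in $L_1((0,T)\times\Omega)$ and $\Sigma(w^n(t))\to\Sigma(w(t))$ in $L_1(\Omega)$ for each $t$. Fatou's lemma gives $\|G(w(t))\|_1\le\liminf\|G(w^n(t))\|_1$, so the same argument shows that $\Sigma(w)\in C([0,T];L_1(\Omega))$.

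We may assume that $w_t^n(0)$ converges weakly. Then \eqref{weak} shows that $w_t^n(t)$ has a weak limit in $L_2(\Omega)$ for each $t$, and that this limit is weakly continuous in $t$. Hence $w_t^n\to w_t$ in $L_2(0,T;H^{-1}(\Omega))$ and, by interpolation, in $L_2((0,T)\times\Omega)$. It remains to pass to the limit in \eqref{weak}.
\end{proof}

\begin{theorem}\label{wp}
Let \eqref{Hf} and \eqref{Hs} hold. For every $(w_0,w_1)\in X$, problem \eqref{eq}--\eqref{ic} has a weak solution. Every weak solution belongs to $C([0,\infty);\HH)$ and satisfies the energy equality \eqref{idE}. If $(w_0,w_1)\in\HH_1$, the weak solution is unique, and for every $T$ it depends continuously on the data as an element of $C([0,T];\HH_1)$.
\end{theorem}

\begin{proof}
Let the data lie in a bounded set $B\subset\HH_1$. By \eqref{diss} and \eqref{key} with $\omega=1$, $s=0$, any weak solution satisfies, as long as it exists,
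\begin{equation}\label{lin}
\|w(t)\|_\infty+I(t)\le C_B(1+t).
\end{equation}
Put $y=w_t+Aw+\Sigma(w)-w$. For bounded $w$, \eqref{weak} gives the following equations in $H^{-1}(\Omega)$:
\begin{gather}
z_t+Az=g+w_t-f(w)-\sigma(w)w_t,\qquad w_t+w=z,\label{zeq}\\
w_t+Aw=y+w-\Sigma(w),\qquad y_t+y=g+\Sigma(w)-w-f(w).\label{yeq}
\end{gather}
As $y(0)\in L_2(\Omega)$, we have $y\in C^1([0,T];L_2(\Omega))$. Let $(u,\xi)$ be the difference of two such pairs $(w,y)$, and let $\varrho^2=\|u\|^2+\|\xi\|^2$. Since $f$ and $\Sigma$ are locally Lipschitz, testing the differences of the equations \eqref{yeq} by $u$ and $\xi$ gives
\begin{equation}\label{diff}
\frac d{dt}\varrho^2+\varrho^2+\|\nabla u\|^2\le C\|u\|^2,
\end{equation}
where $C$ depends on the $L_\infty$ bounds of the two solutions. This proves uniqueness.

For existence, replace $f$ and $\sigma$ outside $[-k,k]$ by their values at $\pm k$, where $k>\|w_0\|_\infty$. Galerkin's method gives a global solution of the truncated problem with $w_t\in L_2(0,T;H_0^1(\Omega))$ and $w_{tt}\in L_2(0,T;H^{-1}(\Omega))$. The right hand side of its heat equation \eqref{zeq} is square integrable, so
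\[
z\in C([0,T];H_0^1(\Omega))\cap L_2(0,T;H^2(\Omega)),
\]
and $(w,w_t)\in C([0,T];\HH_1)$. This function solves \eqref{eq} up to the first time $T_k\le\infty$ at which $\|w\|_\infty=k$. By \eqref{lin}, $k\le C_B(1+T_k)$. Thus $T_k\to\infty$, and we obtain a global solution.

If the data converge in $\HH_1$, then $w^n\to w$ and $y^n\to y$ in $C([0,T];L_2(\Omega))$ by \eqref{diff}. The first equation in \eqref{yeq} gives $w_t^n\to w_t$ in $L_2((0,T)\times\Omega)$. Hence the right hand side of the heat equation in \eqref{zeq} converges in this space, and $z^n$, $w^n$, $w^n_t$ converge in $C([0,T];H_0^1(\Omega))$. By \eqref{yeq} again, $Aw^n\to Aw$ in $C([0,T];L_2(\Omega))$.

Now let $(w_0,w_1)\in X$. Since $sG'(s)\ge0$ for $|s|\ge s_0$, truncating $w_0$ at a level $k\ge s_0$ does not increase $G(w_0)$. Approximating the truncation by $C_0^\infty$ functions bounded by $k$, we find an $I$-bounded sequence in $\HH_1$ which tends to $(w_0,w_1)$ in $\HH$. Lemmas \ref{Lcomp} and \ref{Lid} complete the proof.
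\end{proof}

So the problem generates a semigroup $\{S(t)\}_{t\ge0}$ of continuous maps in $\HH_1$. Uniqueness for data in $X\setminus\HH_1$ is neither claimed nor needed. For $B\subset X$ we let $S(t)B$ be the set of the values $(w(t),w_t(t))$ of \emph{all} weak solutions with data in $B$.

\begin{definition}[cf. \cite{BV}]
Let $Y$ be $\HH$ or $\HH_1$. A set $\At$ \emph{attracts $B$ in $Y$} if $\sup_{\varphi\in S(t)B}\operatorname{dist}_Y(\varphi,\At)\to0$ as $t\to\infty$. It is a \emph{global attractor in $Y$} if it is compact in $Y$, $S(t)\At=\At$ for all $t\ge0$, and it attracts in $Y$ every bounded subset of $Y$.
\end{definition}

We can now state the main results.

\begin{theorem}\label{main}
Let \eqref{Hf} and \eqref{Hs} hold.
\begin{enumerate}
\item[(i)] There is a global attractor $\At$ in $\HH_1$, and its fractal dimension in $\HH_1$ is finite.
\item[(ii)] $\At$ is the union of the trajectories of all weak solutions on $\R$ for which $\sup_{t\in\R}I(t)<\infty$.
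\item[(iii)] Every weak solution of \eqref{eq}--\eqref{ic} satisfies $\operatorname{dist}_{\HH}((w(t),w_t(t)),\At)\to0$ as $t\to\infty$.
\item[(iv)] If $B$ is $I$-bounded, then so is $\bigcup_{t\ge0}S(t)B$. Every sequence $\varphi_n\in S(t_n)B$ with $t_n\to\infty$ has a subsequence converging weakly in $\HH$ to a point of $\At$.
\item[(v)] If, in addition,
\begin{equation}\label{HF}
F(s)\le c\big(1+s^6+|sf(s)|\big),\qquad s\in\R,
\end{equation}
then $\At$ attracts every $I$-bounded set in $\HH$. In particular, if $F(s)+\hS(s)\le c(1+s^6)$, then $X=\HH$ and $\At$ is also the global attractor in $\HH$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
{\rm(i)} Let \eqref{Hf}, \eqref{Hs} hold and $|f(s)|\le c(1+|s|^5)$. If $|\Sigma(s)|\le c(1+|s|^5)$, then $\At$ is the global attractor in $\HH$. Otherwise there is a set $B\subset\HH_1$, bounded in $\HH$, which is not attracted in $\HH$ by any compact subset of $\HH$.

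{\rm(ii)} Let $g=0$. There are $f,\sigma\in C^\infty(\R)$ with $sf(s)\ge0$ and $\sigma\ge0$, and an $I$-bounded set $B\subset\HH_1$, such that $B$ is not attracted in $\HH$ by any compact subset of $\HH$. Thus \eqref{HF} cannot be omitted in Theorem \ref{main}{\rm(v)}.
\end{theorem}

\begin{remark}
The last statement of Theorem \ref{main}(v) applies under \eqref{old}, so Theorem \ref{main} contains \cite[Theorem 2.4]{Kh}. Condition \eqref{HF} does not involve $\sigma$ and does not limit the growth of $f$. It holds whenever $f=f_1+f_2$, with $f_1$ nondecreasing and $|f_2(s)|\le c(1+|s|^5)$. For example, (i)--(iv) and the first statement of (v) apply to $f(s)=\sinh s-as$ and $\sigma(s)=e^{s^2}-b$ for all $a,b\in\R$.
\end{remark}

\begin{remark}
The inequalities in \eqref{Hf} and \eqref{Hs} must be strict. Let $g=0$. If $f(s)=-\lambda_1s$, then $ae_1$ is an equilibrium for every $a$. If $f=0$ and $\sigma\equiv-\lambda_1$, then $a\cos(\sqrt{\lambda_1}\,t)e_1$ is a periodic solution for every $a$.
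\end{remark}

\section{Existence of the global attractor in $\HH_1$}

On $\overline\Omega$ the function $N1$ lies between two positive constants. Therefore
\begin{equation}\label{mass}
c^{-1}|\mu|\le\|N\mu\|_1\le c|\mu| .
\end{equation}
We need two classical facts of potential theory (see \cite{La}), the first of which is the domination principle. Their short proofs are included.

\begin{lemma}\label{Lpot}
{\rm(a)} Let $0\le\phi\in L_1(\Omega)$, let $\mu$ be a measure and $b\ge0$. If $N\phi\le N\mu+b$ a.e. on $\{\phi>0\}$, then this inequality holds everywhere.

{\rm(b)} For every $u\in H_0^1(\Omega)$ there is a measure $\mu$ with $|u|\le N\mu$ and $|\mu|\le c\|\nabla u\|$.
\end{lemma}

\begin{proof}
(a) Let $K\subset\{\phi>0\}$ be a compact set on which $\phi$ is bounded and the inequality holds at every point. The potential $N(\phi1_K)$ is continuous, harmonic outside $K$ and vanishes at infinity. So $N\mu+b-N(\phi1_K)$ is lower semicontinuous, nonnegative on $K$ and at infinity, and superharmonic outside $K$. By the minimum principle it is nonnegative everywhere. Now let $K$ exhaust $\{\phi>0\}$ up to a null set.

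(b) Let $p$ minimize $\int_{\R^3}|\nabla p|^2dx$ among the functions $p\in L_6(\R^3)$ with $p\ge|u|$ in $\Omega$. The minimum is at most $\|\nabla u\|^2$. We have $\int_{\R^3}\nabla p\cdot\nabla\eta\,dx\ge0$ whenever $\eta\in C_0^\infty(\R^3)$ is nonnegative in $\Omega$, so $\mu=-\Delta p$ is a measure on $\overline\Omega$. The function $p-N\mu$ is harmonic in $\R^3$ and belongs to $L_6(\R^3)$, so it vanishes. By \eqref{mass}, $|\mu|\le c\|p\|_1\le c\|\nabla u\|$.
\end{proof}

The following estimate is the main step of the paper.

\begin{lemma}\label{Lmain}
There is a constant $c_3$ with the following property. Let $w$ be a weak solution of \eqref{eq}--\eqref{ic}, $\omega$ a weight, $\mu$ a measure and $b\ge0$. Assume that
\[
\Psi_\omega(0)\le N\mu+b,\qquad R:=b+h(0)+I(0)<\infty .
\]
Then, with $\Lambda(t)=c_3\big(1+|\mu|+(c_3R-t)^+\big)$,
\[
\Psi_\omega(t)\le N\mu+\Lambda(t),\qquad I(t)\le\Lambda(t),\qquad t\ge0 .
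\]
\end{lemma}

\begin{proof}
Put $t_0=0$, $D_0=h(0)$ and $\EE_n=\EE(2n)$. For $n\ge1$ put $D_n=\int_{2n-2}^{2n}h\,dt$ and choose $t_n\in[2n-1,2n]$ with $h(t_n)\le D_n$. By \eqref{diss},
\begin{equation}\label{En}
\EE_n+D_n\le\EE_{n-1}+2c_1 .
\end{equation}
Let $u_n=\omega|w(t_n)|$ and $G_n=\omega G(w(t_n))$. Since $t_n-t_{n-1}\ge1$, \eqref{key} gives
\begin{equation}\label{step}
NG_n+u_n\le NG_{n-1}+\tfrac12u_{n-1}+c_2(2D_{n-1}+D_n).
\end{equation}
Define the constants
\[
K=3c_2+1,\qquad m=4Kc_1+4,\qquad \gamma=\max_{|s|\le2m}G(s),
\]
and let $b_n\in[0,\infty]$ be the least number for which
\begin{equation}\label{bn}
NG_n+(u_n-m)^+\le N\mu+\gamma N1+b_n .
\end{equation}
Then $b_0\le b$. We claim that
\begin{equation}\label{rec}
b_n\le b':=\big(b_{n-1}+c_2(2D_{n-1}+D_n)-m/2\big)^+ .
\end{equation}
Indeed, $\frac12u_{n-1}\le(u_{n-1}-m)^++m/2$. So, by \eqref{step}, inequality \eqref{bn} holds with $b'$ in place of $b_n$ on the set $\{u_n>m\}$. Outside this set $|w(t_n)|\le2m$, and hence $G_n\le\gamma$. Thus
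\[
N(G_n-\gamma)^+\le N\mu+N(G_n-\gamma)^-+b'\quad\text{a.e. on }\{G_n>\gamma\}.
\]
By Lemma \ref{Lpot}(a) this holds everywhere, that is, $NG_n\le N\mu+\gamma N1+b'$. This is the required inequality on $\{u_n\le m\}$, and \eqref{rec} follows.

Now put $Y_n=b_n+2c_2D_n+K\EE_n$. There are three cases.

If $b_n>0$, then \eqref{En} and \eqref{rec} give $Y_n\le Y_{n-1}-m/2+2Kc_1=Y_{n-1}-2$.

If $b_n=0$ and $D_n\ge m/2$, then \eqref{En} gives $Y_n\le Y_{n-1}-D_n+2Kc_1\le Y_{n-1}-2$.

If $b_n=0$ and $D_n<m/2$, then $h(t_n)<m/2$, and $\|G(w(t_n))\|_1\le c(1+|\mu|)$ by \eqref{mass} and \eqref{bn}. Hence $I(t_n)\le c(1+|\mu|)$. As $\EE_n\le\EE(t_n)+c_1$, we get $Y_n\le c(1+|\mu|)$.

Since $Y_0\le cR$, induction yields
\[
Y_n\le\max\{cR-2n,\ c(1+|\mu|)\}.
\]
Finally, let $t\in[2n,2n+2]$. By \eqref{diss}, $I(t)+\int_{2n}^th\,d\tau\le\EE_n+2c_1$. Then \eqref{key} with $s=t_n$ and \eqref{bn} give $\Psi_\omega(t)\le N\mu+c(1+Y_n)$. The lemma follows.
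\end{proof}

\begin{theorem}\label{TH1}
Statement {\rm(i)} of Theorem \ref{main} holds, and $\At$ is the union of all complete trajectories of $S(t)$ which are bounded in $\HH_1$.
\end{theorem}

\begin{proof}
Let $B$ be bounded in $\HH_1$. Apply Lemma \ref{Lmain} with $\omega=1$ and $\mu=0$. For data in $B$, the quantities $\|w(t)\|_\infty$ and $I(t)$ are uniformly bounded on $[0,\infty)$, and they do not exceed $c_3$ after some time $t_B$. By \eqref{yeq}, $\|y(t_B)\|\le C_B$.

For $t\ge t_B$, the right hand side of the heat equation in \eqref{zeq} is bounded by $c$ in $L_2(\Omega)$, and $\Sigma(w)$, $f(w)$ are bounded by $c$ in $H^1(\Omega)$. Using $\|A^{3/4}e^{-tA}\|\le ct^{-3/4}$ and the second equation in \eqref{yeq}, we get
\[
\|A^{3/4}z(t)\|+\big\|y(t)-g-e^{t_B-t}(y(t_B)-g)\big\|_{H^1(\Omega)}\le c,\qquad t\ge t_B+1 .
\]
Put $r(t)=e^{t_B-t}A^{-1}(y(t_B)-g)$. Since $Aw=y-z+2w-\Sigma(w)$, the pair $(w-r,w_t+r)$ belongs to the compact subset
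\[
\mathcal K=\{(u,v)\in\HH_1:\ \|Au-g\|_{H^1(\Omega)}+\|A^{3/4}(u+v)\|\le c\}
\]
of $\HH_1$. As $r(t)\to0$ in $H^2(\Omega)$ uniformly on $B$, the set $\mathcal K$ attracts $B$. A semigroup of continuous maps with a compact attracting set has a global attractor, which lies in that set and is the union of the bounded complete trajectories (see \cite{BV}). This gives $\At\subset\mathcal K$.

To estimate the dimension we use the covering argument of the method of short trajectories (cf. \cite{MP}, \cite{CL}). The quantity $\varrho$ in \eqref{diff} defines a metric on $\At$. Let $Z=L_2((0,6)\times\Omega)$. For two solutions in $\At$, \eqref{yeq} and \eqref{diff} give
\[
\varrho(6)\le\tfrac18\varrho(0)+c\|u\|_Z,\qquad \|u\|_{L_2(0,6;H_0^1(\Omega))}+\|u_t\|_{L_2(0,6;H^{-1}(\Omega))}\le c\varrho(0).
\]
By the Aubin--Lions lemma, there is a finite rank orthoprojector $\Pi$ in $Z$ such that
\[
\varrho(6)\le\tfrac14\varrho(0)+c\|\Pi u\|_Z,\qquad \|\Pi u\|_Z\le c\varrho(0).
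\]
Hence a subset of $\At$ of $\varrho$-diameter at most $\delta$ can be split into $n_0$ parts whose images under $S(6)$ have diameter at most $\delta/2$, with $n_0$ independent of the subset and of $\delta$. Since $\At=S(6k)\At$, the attractor is covered by $n_0^k$ sets of $\varrho$-diameter at most $c2^{-k}$.

The differences $(u,u_t)$ of points of $\mathcal K$ are bounded in $H^3(\Omega)\times D(A^{3/4})$. Interpolation and \eqref{yeq} give $\|u\|_{H^2(\Omega)}+\|u_t\|\le c\varrho^{1/3}$, and then $\|(u,u_t)\|_{\HH_1}\le c\varrho^{1/9}$. So the fractal dimension of $\At$ in $\HH_1$ is at most $9\log_2n_0$.
\end{proof}

\section{Regularity of the complete trajectories}

For a general weak solution, the bound of Lemma \ref{Lmain} contains the potential $N\mu$, which may be unbounded and does not decay. On a complete trajectory, a suitable weight allows us to halve it.

\begin{lemma}\label{Lliou}
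If $w$ is a weak solution on $\R$ and $\sup_{t\in\R}I(t)<\infty$, then $\|w(t)\|_\infty\le c_3$ for all $t$.
\end{lemma}

\begin{proof}
Call a pair $(m,b)$ of nonnegative numbers admissible if for every $s\in\R$ there is a measure $\mu_s$ with
\[
|\mu_s|\le m,\qquad \Psi_1(s)\le N\mu_s+b .
\]
By Lemma \ref{Lpot}(b), some pair $(m,0)$ is admissible. We claim that if $(m,b)$ is admissible, then so is $(m/2,\,c_3(1+m/2))$.

Fix $t\in\R$ and $k\in\mathbb N$. By \eqref{diss}, there is $C_w$ such that every unit interval contains a point $s$ with $h(s)+I(s)\le C_w$. For such $s$ consider the weight
\[
\omega=\frac1{1+\min\{1,\,N\mu_s/k\}} .
\]
The function $\widetilde\omega=\omega-\frac12$ takes values in $[0,\frac12]$ and vanishes where $N\mu_s\ge k$. On the set $\{N\mu_s<k\}$ we have
\[
N\big(\widetilde\omega G(w(s))\big)+\widetilde\omega|w(s)|\le\Psi_1(s)\le k+b .
\]
By Lemma \ref{Lpot}(a), the left hand side is at most $k+b$ on the rest of $\Omega$ too. It equals $\Psi_\omega(s)-\frac12\Psi_1(s)$, so
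\[
\Psi_\omega(s)\le\tfrac12N\mu_s+k+2b .
\]
Apply Lemma \ref{Lmain} with the initial time $s$ and the measure $\mu_s/2$. The number $R$ is at most $k+2b+C_w$, whatever $s$ is. Taking $s=s_k$ sufficiently negative, and denoting the corresponding weight by $\omega_k$, we obtain
\begin{equation}\label{half}
\Psi_{\omega_k}(t)\le\tfrac12N\mu_{s_k}+c_3(1+m/2).
\end{equation}
Along a subsequence, $\mu_{s_k}$ converges weakly star to a measure $\mu$ with $|\mu|\le m$. The potentials $N\mu_{s_k}$ are bounded in $W^{1,1}(\Omega)$, so we may assume that $N\mu_{s_k}\to N\mu$ a.e. in $\Omega$. Then $\omega_k\to1$ a.e. in $\Omega$, and Fatou's lemma turns \eqref{half} into
\[
\Psi_1(t)\le\tfrac12N\mu+c_3(1+m/2).
\]
This proves the claim. Iterating it and using \eqref{mass}, we find
\[
\big\|\big(|w(t)|-c_3(1+2^{-j}m)\big)^+\big\|_1\le c2^{-j}m,\qquad j=1,2,\dots,
\]
and it remains to let $j\to\infty$.
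\end{proof}

\begin{theorem}\label{Treg}
Statement {\rm(ii)} of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Let $w$ be as in Lemma \ref{Lliou}. Then \eqref{zeq} and \eqref{yeq} hold on $\R$, with $z$ bounded in $L_2(\Omega)$ and $y$ bounded in $H^{-1}(\Omega)$. The right hand sides of the equations for $z$ and $y$ are bounded in $L_2(\Omega)$. Integrating these equations from $-\infty$, we see that $z$ is bounded in $D(A^{3/4})$ and $y$ is bounded in $L_2(\Omega)$. Since $w_t=z-w$ and $Aw=y-z+2w-\Sigma(w)$, the trajectory is bounded in $\HH_1$. By Theorems \ref{wp} and \ref{TH1}, it lies in $\At$. The opposite inclusion also follows from Theorem \ref{TH1}.
\end{proof}

\section{Attraction of the weak solutions in $\HH$}

Put $c_4=2c_3+1$.

\begin{lemma}\label{Ltail}
Every weak solution of \eqref{eq}--\eqref{ic} satisfies
\[
\sup_{t\ge0}I(t)\le c(1+I(0)),\qquad \lim_{t\to\infty}\int_{\{|w(t)|>c_4\}}G(w(t))\,dx=0 .
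\]
\end{lemma}

\begin{proof}
By \eqref{diss}, $I\le c(1+I(0))$ on $[0,1]$, and $h(s)\le c(1+I(0))$ for some $s\in[0,1]$. For $k\ge0$ let $\mu_k$ be the sum of $G(w(s))1_{\{|w(s)|>k\}}dx$ and the measure given by Lemma \ref{Lpot}(b) for $(|w(s)|-k)^+$. Then $\Psi_1(s)\le N\mu_k+C_k$, with $C_k$ independent of $w$. Moreover, $|\mu_0|\le c(1+I(0))$, and $|\mu_k|\to0$ as $k\to\infty$. Lemma \ref{Lmain} with $\mu=\mu_0$ gives the first statement.

If $|\mu_k|\le1$, the same lemma gives $\Psi_1(t)\le N\mu_k+2c_3$ for all large $t$. For such $t$ put $\phi=G(w(t))1_{\{|w(t)|>c_4\}}$. On $\{\phi>0\}$ we have $N\mu_k>1$, and hence $N\phi\le c_4N\mu_k$. By Lemma \ref{Lpot}(a) and \eqref{mass}, $\|\phi\|_1\le c|\mu_k|$. As $k$ can be arbitrarily large, the second statement follows.
\end{proof}

\begin{theorem}
Statements {\rm(iii)}, {\rm(iv)} and {\rm(v)} of Theorem \ref{main} hold.
\end{theorem}

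\begin{proof}
Take weak solutions $\widetilde w^n$ with $I$-bounded data and times $t_n\to\infty$, and put $w^n(t)=\widetilde w^n(t+t_n)$. By Lemmas \ref{Ltail} and \ref{Lcomp} and a diagonal argument, a subsequence converges on every compact interval, in the sense of Lemma \ref{Lcomp}, to a weak solution $w$ on $\R$ with bounded $I$. By Lemma \ref{Lliou} and Theorem \ref{Treg}, $|w|\le c_3$ and $(w(0),w_t(0))\in\At$. Together with Lemma \ref{Ltail}, this proves (iv).

For (iii) and (v) it is enough to prove strong convergence in $\HH$ at $t=0$ in two cases: when all $\widetilde w^n$ are the same solution, and when \eqref{HF} holds. We use the energy method of \cite{Ba}, with averaging in time as in \cite[Lemma 3.1]{Kh}. We may assume that $w^n\to w$ and $w_t^n\to w_t$ a.e. in $\R\times\Omega$. Fix $T>0$. Below, $C$ does not depend on $T$ or $n$, and $o(1)$ refers to $n\to\infty$. Put
\[
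p_n=\int_{-T}^0\|\nabla(w^n-w)\|^2dt,\qquad q_n=\int_{-T}^0\|f(w^n)w^n-f(w)w\|_1dt .
\]
Subtract the identities \eqref{idM} for $w^n$ and $w$. Since $|M|\le c(1+I)$, we get
\[
\int_{-T}^0\big(\|\nabla w^n\|^2-\|\nabla w\|^2\big)dt+\int_{-T}^0\la f(w^n)w^n-f(w)w,1\ra dt\le C+o(1).
\]
The first integral is $p_n+o(1)$. The second is $q_n+o(1)$, because $(f(w^n)w^n-f(w)w)^-\to0$ in $L_1$ by \eqref{below} and Vitali's theorem. Hence $p_n+q_n\le C+o(1)$.

Let $U_n=\{(t,x)\in(-T,0)\times\Omega:|w^n|>c_4\}$. Its measure tends to zero, and bounded convergence outside $U_n$ gives
\[
\int_{-T}^0\la F(w^n)-F(w),1\ra dt=\iint_{U_n}F(w^n)\,dxdt+o(1).
\]
In the first case the right hand side is at most $o(1)$, by $F\le G+c$ and Lemma \ref{Ltail}. In the second case we use $|w^n|\le2|w^n-w|$ on $U_n$ and \eqref{HF} to bound it by
\[
c\int_{-T}^0\|w^n-w\|_6^6\,dt+cq_n+o(1)\le C(p_n+q_n)+o(1).
\]
So in both cases the energies $E^n$ of $w^n$ satisfy $\int_{-T}^0(E^n-E)dt\le C+o(1)$.

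By \eqref{idE},
\[
TE^n(0)+\int_{-T}^0(t+T)\big(\|\nabla w_t^n\|^2+\la\sigma(w^n),(w_t^n)^2\ra\big)dt=\int_{-T}^0E^n\,dt,
\]
and the same identity holds for $w$. The lower limit of the integral on the left is not less than its value for $w$. This follows from the weak lower semicontinuity of the norm and Fatou's lemma, since $\sigma$ is bounded below and $w^n_t\to w_t$ strongly in $L_2$. Therefore $\limsup E^n(0)\le E(0)+C/T$. Letting $T\to\infty$ and using $\liminf\la F(w^n(0)),1\ra\ge\la F(w(0)),1\ra$, we find
\[
\limsup_{n\to\infty}\big(\|\nabla w^n(0)\|^2+\|w_t^n(0)\|^2\big)\le\|\nabla w(0)\|^2+\|w_t(0)\|^2 .
\]
Thus the weak convergence at $t=0$ is strong.

Finally, if $F+\hS\le c(1+s^6)$, then \eqref{HF} holds by \eqref{below}, and bounded subsets of $\HH$ are $I$-bounded.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Sharpness of the conditions}

Assume that $0\in\Omega$. Fix $\chi\in C_0^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1/2$.

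\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
If $\Sigma(s)=O(|s|^5)$ at infinity, then $\hS(s)=s\Sigma(s)-\int_0^s\Sigma(r)dr=O(s^6)$, and Theorem \ref{main}(v) applies.

Otherwise choose $K$ so that $\Sigma_1(s)=\Sigma(s)+Ks$ is nondecreasing. After replacing $w$ by $-w$ if necessary, there are $a_n\to\infty$ with
\[
\gamma_n:=a_n^{-5}\big(\Sigma_1(a_n)-\Sigma_1(a_n/2)\big)\to\infty,
\]
since a bound on these quotients would give $\Sigma_1(s)=O(|s|^5)$ by dyadic summation. The data $w_0^n=a_n\chi(a_n^2x)$, $w_1^n=0$ are bounded in $\HH$, and their energies $E$ are bounded.

Fix $T>0$. By \eqref{idE} and Gronwall's lemma, the solutions are bounded in $C([0,T];\HH)$ uniformly in $n$. So $f(w^n)$ is bounded in $H^{-1}(\Omega)$, and \eqref{weak} with $\eta=w_0^n-w^n(T)$ gives
\[
\la\Sigma_1(w_0^n)-\Sigma_1(w^n(T)),\,w_0^n-w^n(T)\ra\le C_T .
\]
Hence the part of the ball $\{|x|\le a_n^{-2}/2\}$ where $w^n(T)<a_n/2$ has measure at most $2C_T\gamma_n^{-1}a_n^{-6}$. It follows that
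\[
\liminf_{n\to\infty}\int_{\{|x|<a_n^{-2}\}}|w^n(T)|^6dx\ge\frac\pi{6\cdot2^6}\qquad\text{for every }T .
\]
On a compact subset of $H_0^1(\Omega)$ such integrals tend to zero uniformly. So no compact set attracts these data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
We construct solutions which store potential energy for a long time and then convert a fixed part of it into gradient energy.

\emph{Step 1. The nonlinear terms.} Fix smooth functions $\phi,\beta,\Gamma,\psi$ on $\R$ such that:
\begin{itemize}
\item $\phi>0$ on $(1,4)$, $\phi=0$ elsewhere, and $|\phi'|\le1$;
\item $\beta(0)=0$, $0\le\beta'\in C_0^\infty(0,5)$, and $\beta'=1$ on $[1,4]$;
\item $\Gamma$ is nondecreasing, $\Gamma=1$ on $(-\infty,2]$, and $\Gamma=2$ on $[3,\infty)$;
\item $\psi$ has period $4$, $0\le\psi\le1$, $\psi=0$ on $[0,1]$, and $\psi=1$ on $[2,3]$.
\end{itemize}
Let $\Phi_t$ be the flow of $Y'=-\phi(Y)$, and define $\tau$ by $\Phi_\tau(3)=3/2$. In this proof, $C$ and $\kappa$ are positive constants depending only on these functions and $\chi$.

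For $j\ge1$ let $a_j=4^j$. The numbers $\delta_j\in(0,1/5)$ and $H_j>0$ will be chosen by induction. The map $\Gamma_j(Y)=a_j(\Gamma(Y)+\delta_jY)$ is an increasing diffeomorphism of $\R$ which sends $[0,5]$ into $[a_j,3a_j]$. Define the locally finite sums
\[
\Sigma=\sum_jH_j\,\beta\circ\Gamma_j^{-1},\qquad f=\sum_jH_j\,\phi\circ\Gamma_j^{-1},\qquad v=\sum_j(\Gamma_j'\phi)\circ\Gamma_j^{-1},
\]
and $\sigma=\Sigma'$. For any choice of the parameters,
\[
\sigma\ge0,\qquad sf(s)\ge0,\qquad |f'|\le\sigma,\qquad f=\sigma v,
\]
and $v$ does not depend on the numbers $H_j$.

\emph{Step 2. Comparison with an ordinary differential equation.} Let $w_0\in C_0^\infty(\Omega)$, and let $w$ be the solution with data $(w_0,0)$. Let $\overline w$ solve $\overline w_t=-v(\overline w)$, $\overline w(0)=w_0$, so that $\partial_t\Sigma(\overline w)=-f(\overline w)$. By \eqref{yeq}, the functions $u=w-\overline w$ and $\xi=y-\Sigma(\overline w)$ satisfy
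\begin{gather*}
u_t+Au+\Sigma(w)-\Sigma(\overline w)=\xi+u+\overline w-\overline w_t-A\overline w,\\
\xi_t+\xi=\Sigma(w)-\Sigma(\overline w)-f(w)+f(\overline w)-u-\overline w .
\end{gather*}
Put
\[
q=\|\Sigma(w)-\Sigma(\overline w)\|_1,\quad R=\|\overline w\|_1+\|\overline w_t\|_1+\|\Delta\overline w\|_1,\quad V=3\|u\|_1+\|\xi\|_1 .
\]
Multiply the two equations by $3\operatorname{sgn}u$ and $\operatorname{sgn}\xi$. Since $\la Au,\operatorname{sgn}u\ra\ge0$ and $|f'|\le\sigma$, we get $V'+q\le3V+4R$. Also $V(0)\le R(0)$. Therefore
\begin{equation}\label{L1}
\int_0^tq\,ds\le e^{3t}R(0)+4\int_0^te^{3(t-s)}R(s)\,ds .
\end{equation}

\emph{Step 3. The initial data.} Let $\ep\in(0,1)$ be a small number, independent of $j$, to be fixed in Step 4. Suppose that the parameters with indices less than $j$ are chosen, and write $a,\delta,H$ for $a_j,\delta_j,H_j$. Define $\ell$ and $r$ by
\[
Ha\ell^3=1,\qquad a^2\ell^3=\ep r^2 .
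\]
Then $\ell\to0$ and $r/\ell\to0$ as $H\to\infty$. Put
\[
Y(t,x)=\Phi_{t-j}\big(4-\chi(2x/\ell)\psi(x_1/r)\big),\qquad w_0(x)=\chi(x/\ell)\,\Gamma_j(Y(0,x)).
\]
We have $0\le\overline w\le3a$, so $\overline w$ does not depend on the parameters with larger indices.

For $|x|\ge\ell/2$, $\overline w$ is a smooth function of $(t,x/\ell)$ which is independent of $H$ and vanishes for $|x|\ge\ell$. This region contributes $O(\ell)$ to $R$ and to $\|\nabla w_0\|^2$. For $|x|\le\ell/2$ we have $\overline w=\Gamma_j(Y)$. If $t\le j$, then $Y\in[3,4]$, and so $\Gamma_j(Y)=a(2+\delta Y)$. Since $ar^{-2}\ell^3=\ep/a$, we obtain, as $H\to\infty$,
\begin{gather*}
\|\nabla w_0\|^2\le C_j\delta\ep+o(1),\qquad \max_{[0,j]}R\le C_j\delta\ep/a+o(1),\\
\max_{[j,j+\tau+1]}R\le C\ep/a+o(1),
\end{gather*}
where $C_j$ depends on $j$ but not on $\delta$ or $H$. Choose $\delta$ with $C_j\delta e^{3j}\le1$. For large $H$, \eqref{L1} gives
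\begin{equation}\label{close}
\int_0^{j+\tau+1}q\,dt\le C\ep/a=C\ep H\ell^3 .
\end{equation}
For large $H$ we also have $\|\nabla w_0\|^2\le2$ and $F+\hS\le CaH$ on $[0,3a]$. As $Ha\ell^3=1$, the numbers $I(w_0,0)$ are bounded independently of $j$.

\emph{Step 4. Concentration of the gradient.} By \eqref{close}, there is $t_j\in[j+\tau,j+\tau+1]$ for which the set
\[
Z=\{x:|\Sigma(w(t_j,x))-\Sigma(\overline w(t_j,x))|\ge H/2\}
\]
has measure at most $C\ep\ell^3$. For large $H$, the set
\[
U=\{x:|x|<\ell/8,\ x_1/r\in[0,1]+4\mathbb Z\}
\]
has measure at least $\kappa\ell^3$, and $2r<\ell/8$. For $x\in U$ and $x'=x+(2r,0,0)$ we have $Y(t_j,x)=4$ and $1<Y(t_j,x')\le3/2$. The function $\Sigma\circ\Gamma_j$ is nondecreasing and has slope $H$ on $[1,4]$. So if $x,x'\notin Z$, then
\[
w(t_j,x)>\Gamma_j(3)\ge2a,\qquad w(t_j,x')<\Gamma_j(2)\le3a/2 .
\]
Fix $\ep$ with $2C\ep\le\kappa/2$. Then these points $x$ fill a set of measure at least $\kappa\ell^3/2$, and
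\[
\frac{\kappa a^2\ell^3}8\le\int_U|w(t_j,x)-w(t_j,x')|^2dx\le4r^2\int_{\{|x|<\ell\}}|\nabla w(t_j)|^2dx .
\]
Thus the last integral is at least $\kappa\ep/32$. We choose $H=H_j$ large enough for all the above requirements, and also so that $\ell\le1/j$ and $\{|x|\le\ell\}\subset\Omega$.

The data constructed for $j=1,2,\dots$ form an $I$-bounded set $B$. The corresponding solutions satisfy $\int_{\Omega\cap\{|x|<1/j\}}|\nabla w(t_j)|^2dx\ge\kappa\ep/32$, with $t_j\to\infty$. On a compact subset of $H_0^1(\Omega)$ these integrals tend to zero uniformly, so no compact set attracts $B$ in $\HH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

\bibitem{Ba} J. M. Ball, Global attractors for damped semilinear wave equations, Discrete Contin. Dyn. Syst. 10 (2004), 31--52.

\bibitem{CC} A. N. Carvalho and J. W. Cholewa, Attractors for strongly damped wave equations with critical nonlinearities, Pacific J. Math. 207 (2002), 287--310.

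\bibitem{CL} I. Chueshov and I. Lasiecka, Long-time behavior of second order evolution equations with nonlinear damping, Mem. Amer. Math. Soc. 195 (2008), no. 912.

\bibitem{CP} M. Conti and V. Pata, On the regularity of global attractors, Discrete Contin. Dyn. Syst. 25 (2009), 1209--1217.

\bibitem{KZ1} V. Kalantarov and S. Zelik, Finite-dimensional attractors for the quasi-linear strongly-damped wave equation, J. Differential Equations 247 (2009), 1120--1155.

\bibitem{KZ2} V. Kalantarov and S. Zelik, A note on a strongly damped wave equation with fast growing nonlinearities, J. Math. Phys. 56 (2015), 011501; arXiv:1405.2707.

\bibitem{Kh} A. Kh. Khanmamedov, Global attractors for strongly damped wave equations with displacement dependent damping and nonlinear source term of critical exponent, Discrete Contin. Dyn. Syst. 31 (2011), 119--138; arXiv:1003.4760.

\bibitem{Kh2} A. Kh. Khanmamedov, Strongly damped wave equation with exponential nonlinearities, arXiv:1212.2180.

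\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.

\bibitem{LMZ} C. Liu, F. Meng and C. Zhang, Well-posedness and global attractor for wave equation with displacement dependent damping and super-cubic nonlinearity, arXiv:2505.07255.

\bibitem{MP} J. M\'alek and D. Pra\v z\'ak, Large time behavior via the method of $\ell$-trajectories, J. Differential Equations 181 (2002), 243--279.

\bibitem{PS} V. Pata and M. Squassina, On the strongly damped wave equation, Comm. Math. Phys. 253 (2005), 511--533.

\bibitem{PZ} V. Pata and S. Zelik, Smooth attractors for strongly damped wave equations, Nonlinearity 19 (2006), 1495--1506.

\bibitem{PZ2} V. Pata and S. Zelik, Global and exponential attractors for 3-D wave equations with displacement dependent damping, Math. Methods Appl. Sci. 29 (2006), 1291--1306.

\bibitem{P1} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, Nonlinear Anal. 6 (1982), 175--187.

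\bibitem{P2} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, Milan J. Math. 78 (2010), 417--455.

\end{thebibliography}

\end{document}
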